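\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\fibgen}{fibgen}
\DeclareMathOperator{\fibvol}{fibvol}
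\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title[The fibering genus of abelian varieties]{The fibering genus of polarized abelian varieties and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fibering genus of a variety is the least genus of the curves in a rational fibration. Ein and Lazarsfeld showed that for K3 surfaces of Picard number one it grows like the square root of the degree of the polarization, and their argument applies equally to abelian surfaces.

We determine the order of growth for very general abelian varieties of type $(1,\dots,1,d)$ in every dimension $g\ge2$: it is $d^{1-1/g}$. More generally, for every $0<j<g$, this is the order of the least canonical volume of the fibers in a fibration by $j$-folds.

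As an application, the Konno invariant of a very general abelian threefold of type $(1,1,d)$ has order $d^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The fibering genus and the degree of the polarization}

Let $Y$ be a complex projective variety. A \emph{$j$-fibration} of $Y$ is a dominant rational map $Y\dashrightarrow B$ whose general fiber is irreducible of dimension $j$. Following Voisin \cite{Voi22}, the \emph{fibering genus} $\fibgen(Y)$ is the least geometric genus of the general fiber of a $1$-fibration. It is one of several invariants that measure how far $Y$ is from being rational; see \cite{BDELU17,CM25}.

For abelian varieties it matters that a general point lies on exactly one fiber. Every abelian variety is isogenous to a principally polarized one, so it is covered by curves whose genus is bounded in terms of the dimension alone. The image of a fibration under an isogeny, however, is usually no longer a fibration. This leads to the following question.

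\begin{problem}\label{prob:growth}
Let $(A,L)$ be a very general polarized abelian variety of dimension $g$ and type $(1,\dots,1,d)$. How does $\fibgen(A)$ grow with $d$?
\end{problem}

The closest earlier results are the following.
\begin{itemize}
\item Ein and Lazarsfeld \cite{EL20} proved that a K3 surface of Picard number one and degree $2d$ has fibering genus of order $\sqrt d$. The same argument answers Problem~\ref{prob:growth} for $g=2$. Their lower bound uses the numerical relations among the base points of a pencil on a surface.
\item Stapleton \cite{Sta17} constructed rational maps of degree $O(\sqrt d)$ from such surfaces to $\PP^2$, using curves with a point of high multiplicity.
\item Pirola \cite{Pir95} gave a lower bound, quadratic in $g$, for the genus of any curve on a very general abelian variety. By the remark above, a bound that holds for all curves cannot grow with $d$.
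\end{itemize}

Our results apply under an explicit form of the genericity assumption.

\begin{definition}
A polarized abelian variety $(A,L)$ is \emph{Hodge general} if, for every $c$, the rational Hodge classes in $\rH^{2c}(A,\QQ)$ are the multiples of $L^c$.
\end{definition}

By a theorem of Mattuck, a very general polarized abelian variety of any given type is Hodge general \cite[Theorem 17.4.1]{BL04}. Our first result answers Problem~\ref{prob:growth} in every dimension.

\begin{maintheorem}\label{thm:genus}
For every $g\ge2$ there is a constant $C_g$ with the following property. If $(A,L)$ is Hodge general of dimension $g$ and type $(1,\dots,1,d)$, then
\[
1+\frac{1}{g+1}\,d^{1-1/g}\;\le\;\fibgen(A)\;\le\;C_g\,d^{1-1/g}.
\]
\end{maintheorem}

\subsection{Fibers of higher dimension}

Write $\vol(V)$ for the volume of the canonical bundle of a smooth projective model of $V$. For $1\le j\le g-1$, let $\fibvol_j(A)$ be the infimum of $\vol(V)$, where $V$ is the general fiber of a $j$-fibration of $A$. For a polarization of type $(d_1,\dots,d_g)$, put
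\begin{equation}\label{eq:mu}
\mu_c=(c!\,d_1\cdots d_c)^{1/c},\qquad \tau_c=\mu_1+\dots+\mu_c\qquad(1\le c\le g).
\end{equation}
In particular $\mu_g^g=L^g$. We also put $n_g=\binom{g+1}{2}+1$. Theorem~\ref{thm:genus} is a special case of the next statement.

\begin{maintheorem}\label{thm:volume}
Let $(A,L)$ be Hodge general of dimension $g\ge2$ and type $(d_1,\dots,d_g)$. For $1\le j\le g-1$ we have
\[
\Bigl(1-\frac1j\Bigr)^{j-1}\frac{g\,d_g}{\tau_g}
\;\le\;\fibvol_j(A)\;\le\;
g\,(g-j)^j\,n_g^{\,g}\,(\tau_{g-1}+3)\,\mu_g^{\,g-1},
\]
where the first factor is read as $1$ when $j=1$. In particular, if $g$ and $d_1,\dots,d_{g-1}$ are fixed, then $\fibvol_j(A)$ has order $d_g^{1-1/g}$ for every $j$.
\end{maintheorem}

The \emph{Konno invariant} of a variety is the least geometric genus $p_g$ of the general fiber of a fibration over $\PP^1$ \cite{Kon08,EL20}. The \emph{degree of irrationality} $\irr(A)$ is the least degree of a dominant rational map $A\dashrightarrow\PP^g$.

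\begin{maincorollary}\label{cor:konno}
Let $(A,L)$ be Hodge general of dimension $g\ge3$ and type $(1,\dots,1,d)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The least geometric genus of the general fiber of a $2$-fibration of $A$ has order $d^{1-1/g}$. In particular, for $g=3$ the Konno invariant of $A$ has order $d^{2/3}$.
\item We have $\irr(A)=O_g(d^{1-1/g})$.
\end{enumerate}
\end{maincorollary}

\begin{remark}
We do not prove a matching lower bound for $\irr(A)$, and for $g=2$ there is none, since $\irr(A)\le4$ for very general $A$ \cite{Che19}. We also do not determine the Konno invariant for $g\ge4$. When $d_{g-1}$ is unbounded, the two sides of Theorem~\ref{thm:volume} need not have the same order.
\end{remark}

\subsection{Multiplicities of divisors}

Both inequalities in Theorem~\ref{thm:volume} come from one estimate, Proposition~\ref{prop:mult}. For type $(1,\dots,1,d)$ it concerns an effective $\QQ$-divisor numerically equivalent to $L$. Such a divisor has multiplicity at most $\binom g2$ along every subvariety of positive dimension, and at most $(g!\,d)^{1/g}+\binom g2$ at every point.

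The estimate at points controls the base locus of an arbitrary fibration, however complicated that locus may be. It shows that the canonical class of a fiber is at least a constant times $d^{-1/g}L$. Since every curve on $A$ has degree at least $gd$, this gives the lower bound. The estimate along curves shows that the Seshadri constant of $L$ lies within a bounded distance of its largest possible value. This is the precision needed to carry out Stapleton's construction in higher dimension.

The proof of the estimate is the differentiation argument from the theory of zero estimates \cite{Phi86,ELN96}, which was applied to Seshadri constants in \cite{EKL95,Nak96}. We combine it with the divisibility of Hodge classes. That divisibility has been used in the study of syzygies \cite{Jia22}. Stronger divisibility results for algebraic classes are proved in \cite{ES26}, but we do not need them.

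\medskip\noindent\textbf{Organization of the paper.}
\begin{itemize}
\item \textbf{Section 2} bounds the degrees of subvarieties from below and the multiplicities of divisors from above.
\item \textbf{Section 3} estimates the canonical class of a fiber and proves the lower bound in Theorem~\ref{thm:volume}.
\item \textbf{Section 4} constructs fibrations of small volume and deduces the remaining statements.
\end{itemize}

\noindent\textbf{Notations and conventions.} All varieties are complex, and subvarieties are closed and irreducible.
\begin{itemize}
\item From now on $(A,L)$ is Hodge general of dimension $g\ge2$ and type $(d_1,\dots,d_g)$, with $d_1\mid\dots\mid d_g$. Then $A$ has Picard number one, and is therefore simple.
\item The degree of a cycle $\Gamma$ of dimension $k$ on $A$ is $\deg\Gamma=L^k\cdot\Gamma$. Numerical equivalence is denoted by $\equiv$.
\item $\mult_W$ is the multiplicity at a general point of a subvariety $W$.
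\item One quantity \emph{has order} another if their ratio lies between two positive constants that depend only on the parameters held fixed.
\end{itemize}

\section{Degrees and multiplicities on abelian varieties}

The aim of this section is Proposition~\ref{prop:mult}. The idea is that a divisor of large multiplicity, together with its derivatives, cuts out a subvariety of small degree.

\subsection{Degrees of subvarieties}

\begin{lemma}\label{lem:degree}
The degree of an algebraic cycle of codimension $c$ on $A$ with integer coefficients is an integer multiple of $L^g/\mu_c^{\,c}$. In particular, the degree of a one-cycle is a multiple of $g\,d_g$.
\end{lemma}

\begin{proof}
There is a basis $x_1,y_1,\dots,x_g,y_g$ of $\rH^1(A,\ZZ)$ such that $c_1(L)=\sum d_i\,x_i\wedge y_i$. Then
\[
\frac{L^c}{c!}=\sum_{|I|=c}\Bigl(\prod_{i\in I}d_i\Bigr)\bigwedge_{i\in I}(x_i\wedge y_i).
\]
The greatest common divisor of the coefficients is $d_1\cdots d_c$, so $L^c/\mu_c^{\,c}$ is a primitive integral class. Since $(A,L)$ is Hodge general, it generates the group of integral Hodge classes of degree $2c$. This gives the first assertion. For the second, note that $L^g/\mu_{g-1}^{\,g-1}=g\,d_g$.
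\end{proof}

\subsection{Derivatives of a divisor}

Let $D$ be an effective divisor on $A$. For $r\ge0$, let $\fa_r(D)\subset\cO_A$ be the ideal generated locally by the derivatives of order at most $r$ of an equation of $D$. It has the following two properties:
\begin{itemize}
\item its zero locus is $\{x\in A\mid \mult_xD>r\}$;
\item its local sections have multiplicity at least $\mult_xD-r$ at any point $x$.
\end{itemize}
The next two lemmas are standard in the theory of zero estimates. We include the proofs.

\begin{lemma}\label{lem:generated}
The sheaf $\fa_r(D)\otimes\cO_A(D)\otimes L^{\otimes2}$ is globally generated for every $r\ge0$.
\end{lemma}

\begin{proof}
Let $\cD^r$ be the sheaf of differential operators of order at most $r$ from $\cO_A(D)$ to itself, viewed as a left $\cO_A$-module. We have $\cD^0=\cO_A$ and exact sequences
\[
0\longrightarrow\cD^{r-1}\longrightarrow\cD^r\longrightarrow\Sym^rT_A\longrightarrow0.
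\]
The bundle $\Sym^rT_A$ is trivial, and $L^{\otimes2}$ is globally generated with $\rH^1(A,L^{\otimes2})=0$. By induction on $r$, the bundle $\cD^r\otimes L^{\otimes2}$ is globally generated and has no $\rH^1$. Applying operators to the section that defines $D$ gives an $\cO_A$-linear surjection $\cD^r\to\fa_r(D)\otimes\cO_A(D)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:bezout}
Let $N\equiv xL$ be a line bundle, and let $\fa\subset\cO_A$ be an ideal such that $\fa\otimes N$ is globally generated. Let $Y$ be an irreducible component of the zero locus of $\fa$, of codimension $i\ge1$. If all local sections of $\fa$ have multiplicity at least $b\ge1$ along $Y$, then
\[
b^i\deg Y\le x^iL^g.
\]
\end{lemma}

\begin{proof}
For $0\le l\le i$ we construct an effective cycle $\Gamma_l$ of codimension $l$, all of whose components contain $Y$, such that
\[
\mult_Y\Gamma_l\ge b^l,\qquad \deg\Gamma_l\le x^lL^g.
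\]
Start with $\Gamma_0=[A]$, and suppose that $\Gamma_{l-1}$ is given with $l\le i$. Its components contain $Y$ strictly, so none of them lies in the zero locus of $\fa$. Hence the divisor $D_l\in|N|$ of a general section of $\fa\otimes N$ meets $\Gamma_{l-1}$ properly. The cycle $\Gamma_{l-1}\cdot D_l$ is effective of degree $x\deg\Gamma_{l-1}$. Its multiplicity along $Y$ is at least $\mult_Y\Gamma_{l-1}\cdot\mult_YD_l\ge b^l$ by \cite[\S12.4]{Ful98}. Let $\Gamma_l$ be obtained from it by discarding the components that do not contain $Y$.

The cycle $\Gamma_i$ is a mult}iple of $[Y]$ with coefficient at least $b^i$, which proves the inequality.
\end{proof}

\subsection{The multiplicity estimate}

\begin{proposition}\label{prop:mult}
Let $D\equiv mL$ be a nonzero effective divisor on $A$, and let $W\subset A$ be a subvariety of codimension $c\ge1$. Then
\[
\mult_WD\le m\,\tau_c.
\]
\end{proposition}

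\begin{proof}
Assume that $\mult_WD>m\tau_c$. Replacing $D$ by a large multiple, we may assume that
\begin{equation}\label{eq:room}
\mult_WD>(m+2)\tau_c+c.
\end{equation}

\medskip\noindent\textbf{Step 1. A chain of multiplicity loci.}
Put
\[
b_i=\lfloor(m+2)\mu_i\rfloor+1,\qquad r_0=0,\qquad r_i=b_1+\dots+b_i\qquad(1\le i\le c).
\]
Let $Z_i$ be the zero locus of $\fa_{r_i}(D)$. By \eqref{eq:room} we have $\mult_WD>r_c$, so
\[
\operatorname{Supp}D=Z_0\supset Z_1\supset\dots\supset Z_c\supset W.
\]
Let $e_i$ be the least codimension of a component of $Z_i$ that contains $W$. Then
\[
1=e_0\le e_1\le\dots\le e_c\le c.
\]

\medskip\noindent\textbf{Step 2. A common component.}
Let $i\ge1$ be the least index with $e_i\le i$. Then $e_{i-1}\ge i$, either because $i=1$ or by minimality. Hence $e_{i-1}=e_i=i$. Choose a component $Y\supset W$ of $Z_i$ of codimension $i$. Any component of $Z_{i-1}$ that contains $Y$ also contains $W$, so it has codimension at least $i$. Thus $Y$ is a component of $Z_{i-1}$ as well.

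\medskip\noindent\textbf{Step 3. Its degree.}
Since $\mult_YD>r_i$, the local sections of $\fa_{r_{i-1}}(D)$ have multiplicity at least $b_i$ along $Y$. Lemmas~\ref{lem:generated} and~\ref{lem:bezout} give
\[
b_i^{\,i}\deg Y\le(m+2)^iL^g.
\]
By Lemma~\ref{lem:degree} we have $\deg Y\ge L^g/\mu_i^{\,i}$. Therefore $b_i\le(m+2)\mu_i$, which contradicts the definition of $b_i$.
\end{proof}

\section{The canonical class of a fiber}

In this section we use Proposition~\ref{prop:mult} to bound the discrepancies of a resolution of a fibration from below. We then restrict to a general fiber.

\subsection{Discrepancies and multiplicities}

The following lemma is the well-known fact, familiar from the Noether--Fano method, that a $\QQ$-divisor of multiplicity at most one on a smooth variety defines a canonical pair.

\begin{lemma}\label{lem:discrepancy}
Let $\pi\colon X\to A$ be a birational morphism from a smooth projective variety. Let $E$ be an exceptional prime divisor, and put $a_E=\ord_EK_{X/A}$. For every effective divisor $D$ on $A$ we have
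\[
\ord_E\pi^*D\le a_E\cdot\mult_{\pi(E)}D.
\]
\end{lemma}

\begin{proof}
Let $t$ be a uniformizer of the local ring of $X$ at the generic point of $E$. Over this ring, the map $\pi^*\Omega_A^1\to\Omega^1_X(\log E)$ has Smith normal form $\operatorname{diag}(t^{a_1},\dots,t^{a_g})$, where $\sum a_i=a_E+1$. Modulo $t$ it factors through the subsheaf $\Omega^1_E$, and its rank is $\dim\pi(E)\le g-2$. So at least two of the $a_i$ are positive, and hence $a_i\le a_E$ for all $i$.

Dually, if $\partial$ is an invariant vector field on $A$, then $t^{a_E}\partial$ is a logarithmic vector field at the generic point of $E$. Logarithmic vector fields do not decrease $\ord_E$. Therefore
\begin{equation}\label{eq:derivative}
\ord_E(\partial h)\ge\ord_E(h)-a_E
\end{equation}
for every rational function $h$.

Let $h$ be an equation of $D$ at the generic point of $\pi(E)$, and let $r=\mult_{\pi(E)}D$. There are invariant vector fields $\partial_1,\dots,\partial_r$ such that $\partial_1\cdots\partial_rh$ is a unit at that point. Applying \eqref{eq:derivative} $r$ times gives $0\ge\ord_E(h)-ra_E$.
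\end{proof}

\subsection{Restriction to a general fiber}

Fix a $j$-fibration $A\dashrightarrow B$ with $1\le j\le g-1$ and $B$ projective. Resolve it by morphisms
\[
A\xleftarrow{\ \pi\ }X\xrightarrow{\ f\ }B,
\]
where $X$ is smooth and projective and $\pi$ is birational. Let $V$ be a general fiber of $f$. It is smooth and irreducible, and $\pi$ maps it birationally onto its image.

\begin{proposition}\label{prop:canonical}
The class $K_V-\tau_g^{-1}\pi^*L|_V$ is numerically equivalent to an effective $\mathbb{R}$-divisor.
\end{proposition}

\begin{proof}
Let $G$ be the pullback under $f$ of a general very ample divisor on $B$. It is nonzero because $\dim B>0$. It moves in a base point free system, so it contains no $\pi$-exceptional divisor. Thus $D=\pi_*G$ is a nonzero effective divisor, and $D\equiv mL$ for some $m>0$. Write
\[
\pi^*D=G+\sum m_EE,\qquad K_X=\sum a_EE,
\]
where the sums run over the exceptional prime divisors. Lemma~\ref{lem:discrepancy} and Proposition~\ref{prop:mult} give $m_E\le m\tau_g\,a_E$. Hence the last sum in
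\[
K_X\equiv\frac1{\tau_g}\pi^*L-\frac{1}{m\tau_g}G+\sum\Bigl(a_E-\frac{m_E}{m\tau_g}\Bigr)E
\]
is effective. A general fiber $V$ is disjoint from $G$, is contained in no $E$, and satisfies $K_X|_V=K_V$. Restricting the formula to $V$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:volume}: the lower bound}

Suppose first that $j=1$. Proposition~\ref{prop:canonical} and Lemma~\ref{lem:degree} give
\[
\deg K_V\ge\frac{\deg\pi(V)}{\tau_g}\ge\frac{g\,d_g}{\tau_g}.
\]

Now let $j\ge2$. Taking volumes in Proposition~\ref{prop:canonical} would lose a factor of $\tau_g^{\,j}$. To lose only one factor of $\tau_g$, we use the Gauss map as a second source of positivity.

If the Gauss map of a subvariety of a complex abelian variety is not generically finite, then the subvariety is a union of translates of a nonzero abelian subvariety \cite[(4.14)]{GH79}. Since $A$ is simple and $j<g$, the Gauss map of $\pi(V)$ is generically finite. In Pl\"ucker coordinates it is given by the image of
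\[
\textstyle\bigwedge^j\rH^0(A,\Omega^1_A)\longrightarrow\rH^0(V,K_V).
\]
Let $V'\to V$ be a smooth model that resolves this linear system. Let $M$ be the moving part on $V'$, and let $\lambda$ be the pullback of $L$ to $V'$. Then $M$ and $\lambda$ are nef and big integral classes. Since $K_{V'/V}$ is effective, both $K_{V'}-M$ and $K_{V'}-\tau_g^{-1}\lambda$ are pseudoeffective. Taking a convex combination, we see that $K_{V'}-Q$ is pseudoeffective, where
\[
Q=\frac1{j\tau_g}\,\lambda+\Bigl(1-\frac1j\Bigr)M.
\]
The class $Q$ is nef, and all terms in the binomial expansion of $Q^j$ are nonnegative. Keeping the term that is linear in $\lambda$, we obtain
\[
\vol(V)\ge Q^j\ge\Bigl(1-\frac1j\Bigr)^{j-1}\frac{\lambda\cdot M^{j-1}}{\tau_g}.
\]
The number $\lambda\cdot M^{j-1}$ is positive because both classes are nef and big. It is the degree of the pushforward of $M^{j-1}$ to $A$, which is a one-cycle with integer coefficients. By Lemma~\ref{lem:degree} it is at least $g\,d_g$. This proves the lower bound. \qed

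\section{Fibrations of small volume}

We now apply Proposition~\ref{prop:mult} along curves. This produces ample divisors of small volume on the blow-up of $A$ at one point, and the fibrations are cut out by such divisors. Throughout the section we write
\[
\mu=\mu_g,\qquad \tau=\tau_{g-1},\qquad n=n_g.
\]

\subsection{Nef divisors on the blow-up}

Let $X$ be the blow-up of $A$ at the origin, with exceptional divisor $E$. We write $L$ also for its pullback to $X$. Then $K_X=(g-1)E$, and for real numbers $y_1,\dots,y_g$ we have
\begin{equation}\label{eq:intersection}
(L-y_1E)\cdots(L-y_gE)=\mu^g-y_1\cdots y_g.
\end{equation}

\begin{proposition}\label{prop:seshadri}
Every irreducible curve $C\subset A$ through the origin satisfies
\[
\deg C\ge(\mu-\tau)\mult_0C.
\]
Consequently, $L-yE$ is ample for $0<y<\mu-\tau$.
\end{proposition}

\begin{proof}
We may assume that $\mu>\tau$. Fix a real number $z$ with $\tau<z<\mu$. We have $h^0(A,L^{\otimes m})=(m\mu)^g/g!$, while vanishing to order $\lceil mz\rceil$ at a point imposes at most $(mz)^g/g!+O(m^{g-1})$ linear conditions. So for large $m$ there is a divisor $D\in|mL|$ with $\mult_0D\ge mz$.

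Let $r=\mult_CD$. By Proposition~\ref{prop:mult} we have $r\le m\tau$. The curve $C$ does not lie in the zero locus of $\fa_r(D)$. By Lemma~\ref{lem:generated}, there is a divisor in $|(m+2)L|$ that does not contain $C$ and has multiplicity at least $m(z-\tau)$ at the origin. Intersecting it with $C$ gives
\[
(m+2)\deg C\ge m(z-\tau)\mult_0C.
\]
Letting $m\to\infty$ and then $z\to\mu$ proves the first assertion.

It follows that $L-(\mu-\tau)E$ is nef. Since $L-yE$ is ample for small $y>0$, the second assertion follows by convexity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:volume}: the upper bound}

We use the following construction. Let $P$ be an ample and base point free divisor on a smooth projective model $X'$ of $A$. Then $g+1$ general sections define a finite morphism $X'\to\PP^g$ of degree $P^g$. Compose it with a general linear projection $\PP^g\dashrightarrow\PP^{g-j}$. The general fiber is birational to the preimage $V$ of a general $j$-plane, which is smooth and irreducible by Bertini's theorem. So we obtain a $j$-fibration of $A$ over $\PP^{g-j}$. If $K_{X'}+(g-j)P$ is nef, then adjunction gives
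\begin{equation}\label{eq:adjunction}
\vol(V)=\bigl(K_{X'}+(g-j)P\bigr)^j\cdot P^{g-j}.
\end{equation}
Put $R=g\,n^g(\tau+3)\mu^{g-1}$. We will choose $X'$ and $P$ so that
\begin{equation}\label{eq:goal}
P^g\le R\qquad\text{and}\qquad\vol(V)\le(g-j)^jR.
\end{equation}

\medskip\noindent\textbf{Case 1. $\mu<\tau+3$.}
Take $X'=A$ and $P=2L$. Then $P^g=2^g\mu^g\le R$, and $\vol(V)=(g-j)^jP^g$ by \eqref{eq:adjunction}.

\medskip\noindent\textbf{Case 2. $\mu\ge\tau+3$.}
Take $X'=X$. Let $a$ be the integer with $\mu-\tau-1\le a<\mu-\tau$. Then $a\ge2$, and $N=L-aE$ is ample by Proposition~\ref{prop:seshadri}. The theorem of Angehrn and Siu \cite{AS95} states that $K_X+lN$ is base point free whenever $N$ is an ample divisor on a smooth projective $g$-fold $X$ and $l\ge\binom{g+1}2+1$. So $P=K_X+nN$ is base point free. We have
\[
P=n(L-yE),\qquad K_X+(g-j)P=(g-j)\,n\,(L-y'E),
\]
where
\[
y=a-\frac{g-1}{n},\qquad y'=y-\frac{g-1}{(g-j)\,n}.
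\]
Since $g-1<n$, these numbers satisfy
\[
0\le\mu-\tau-3\le a-2<y'<y<\mu-\tau.
\]
By Proposition~\ref{prop:seshadri}, both $P$ and $K_X+(g-j)P$ are ample. Formulas \eqref{eq:intersection} and \eqref{eq:adjunction} give
\[
P^g=n^g(\mu^g-y^g),\qquad
\vol(V)=(g-j)^jn^g\bigl(\mu^g-(y')^jy^{g-j}\bigr).
\]
Each of the two differences is at most
\[
\mu^g-(\mu-\tau-3)^g\le g(\tau+3)\mu^{g-1}.
\]

This establishes \eqref{eq:goal} in both cases, and with it the upper bound. Finally, if $g$ and $d_1,\dots,d_{g-1}$ are fixed, then $\tau_{g-1}$ is constant, while $\mu_g$ and $\tau_g$ have order $d_g^{1/g}$. So both bounds in Theorem~\ref{thm:volume} have order $d_g^{1-1/g}$. \qed

\subsection{Proofs of Theorem~\ref{thm:genus} and Corollary~\ref{cor:konno}}

Let the type be $(1,\dots,1,d)$. Then $\mu_c\le c$ for $c<g$, and $\mu_g\le g\,d^{1/g}$. Hence
\begin{equation}\label{eq:tau}
\tau_{g-1}\le\binom g2,\qquad \tau_g\le\binom{g+1}2d^{1/g}.
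\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
If the general fiber of a $1$-fibration has genus $h$, then Theorem~\ref{thm:volume} and \eqref{eq:tau} give
\[
2h-2\ge\frac{gd}{\tau_g}\ge\frac2{g+1}\,d^{1-1/g}.
\]
The upper bound in Theorem~\ref{thm:volume} provides a $1$-fibration with $2h-2=O_g(d^{1-1/g})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:konno}]
Let $V$ be a smooth model of the general fiber of a $2$-fibration. It is of general type by Theorem~\ref{thm:volume}. It has a nonconstant map to $A$, so $q(V)\ge1$ and $p_g(V)\ge\chi(\cO_V)$. On the minimal model of $V$, the Bogomolov--Miyaoka--Yau inequality $K^2\le9\chi$ and Noether's inequality $K^2\ge2p_g-4$ give
\[
\frac19\vol(V)\le p_g(V)\le\frac12\vol(V)+2.
\]
So the first assertion of (i) follows from Theorem~\ref{thm:volume}. For $g=3$ the $2$-fibration constructed above has base $\PP^1$, which gives the assertion about the Konno invariant.

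For (ii), the finite morphism $X'\to\PP^g$ constructed above has degree $P^g\le R$ by \eqref{eq:goal}, and $R=O_g(d^{1-1/g})$.
\end{proof}

\end{document}
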